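\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\dist}[1]{\langle #1\rangle}

\title[Nonblocking profile measures for long-range exclusion]{Nonblocking profile measures for long-range\\ exclusion with infinite mean}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this article we study the stationary measures of the exclusion process on $\Z$ when the jump rates have no first moment. We show that stationary profile measures which are not blocking measures exist. This happens, for instance, when jumps of length $z$ to the right and to the left have rates of order $z^{-1}(\log z)^{-a}$ and $z^{-2}(\log z)^{-b-1}$, with $a>1$ and $a+\frac12<b\le a+1$. We also prove that, for every monotone kernel with infinite mean, an extremal stationary measure is either a Bernoulli measure or a profile measure of one of the two orientations. For the rates $c_\pm|z|^{-\gamma-1}$ with $c_\pm>0$ and $0<\gamma\le1$, only the Bernoulli measures occur.
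\end{abstract}

\maketitle

\section{Introduction}

A basic question about an interacting particle system is to find all its stationary measures. For the exclusion process, introduced by Spitzer \cite{S}, particles move on $\Z$ and a jump from $x$ to $y$ is attempted at rate $p(y-x)$, being suppressed if $y$ is occupied. The Bernoulli product measures $\nu_\rho$, $\rho\in[0,1]$, are always stationary. When $p$ is symmetric, duality shows that there are no other extremal ones \cite[Chapter VIII]{L85}.

When $p$ is not symmetric, there may also be stationary shocks. A \textit{profile measure} is a measure whose density tends to $0$ at $-\infty$ and to $1$ at $+\infty$. It is a \textit{blocking measure} if almost every configuration has finitely many particles to the left of the origin and finitely many holes to its right. For irreducible kernels with
\begin{equation}\label{mean}
\sum_z|z|p(z)<\infty
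\end{equation}
and nonnegative mean, the results of Liggett \cite{L76}, Ferrari, Lebowitz and Speer \cite{FLS}, Bramson and Mountford \cite{BM}, and Bramson, Liggett and Mountford \cite{BLM} give the following picture.
\begin{itemize}
\item[I)] The extremal stationary measures are the $\nu_\rho$ and, possibly, the translates of one profile measure. If the mean is zero, there is no such profile measure.
\item[II)] If the mean is positive, a stationary blocking measure exists when $p$ has finite range. It also exists when $p(z)\ge p(-z)$ for $z\ge1$, both tails are decreasing and $\sum_{z<0}z^2p(z)<\infty$.
\item[III)] If $\sum_{z<0}z^2p(z)=\infty$, there is no stationary blocking measure.
\end{itemize}
After summarizing these results, Bramson and Liggett \cite[Section 1]{BL} single out the problem of deciding ``whether nonblocking stationary profile measures ever exist''. See \cite{ABBS} for a more recent account. All the statements above rely on \eqref{mean}, which says that the flow of particles over a point is finite. Long-range asymmetric systems with infinite mean have been studied at the hydrodynamic level \cite{SS}, but we know of no description of their stationary measures.

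In this article we drop \eqref{mean} and obtain two results. The first one is that nonblocking stationary profile measures do exist. An example is given by
\[
p(z)=\frac{1}{z(2+\log z)^2},\qquad p(-z)=\frac1{z^2(2+\log z)^4},\qquad z\ge1 .
\]
Started from a step, this process converges to a stationary state in which the shock stays near the origin, although infinitely many particles and holes lie on the wrong side of it. The second result is that for monotone kernels with infinite mean, every extremal stationary measure is a Bernoulli measure or a profile measure, possibly reflected. If the two tails are of the same order, we obtain the complete list: it consists of the $\nu_\rho$.

Let us comment on the proofs. The first one has some resemblance to the treatment of a slow barrier by Cardoso, Gon\c calves and Jim\'enez-Oviedo \cite{CGJ}. They separate from the generator the long bonds joining the two half-lines, whose total rate is a first moment. They control the effect of these bonds by pairing the two ends of each of them, so that only a difference has to be estimated. In our model no bond is slowed down. However, in the step configuration the only possible jumps are the leftward jumps over the origin, and they form a barrier of finite total rate. We expand the law of the process over the bonds of this barrier. Each bond creates a particle on the left and a hole on the right. The effects of the two ends are not integrable in time separately, but their difference is. The $L^2$ estimates of \cite{CGJ} need a product stationary measure, whereas our estimates rely on couplings. Like \cite{CGJ}, we also use test functions with a jump at the barrier.

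The heuristic reason for the cancellation is the following. Suppose that $p(z)\approx z^{-1}(\log z)^{-a}$ for large positive $z$. A particle thrown to distance $e^n$ comes back through about $n$ logarithmic scales, and spends a time of order $j^a$ at the $j$-th one. Its return time is thus of order $n^{a+1}$, with fluctuations of order $n^{a+1/2}$ only. The hole created with it behaves in the same way. The shock is displaced only while exactly one of the two is back. Hence the number of pairs that are away can be infinite while the number of pairs that displace the shock is finite.

For the second result we follow the strategy of \cite{L76,BLM}, coupling a stationary measure with its translate. With the basic coupling, the flow of discrepancies over a point may be infinite. We use instead a coupling in which the discrepancies keep alternating signs, so that this flow telescopes to a single term. Order-preserving couplings for monotone rates appear in \cite{FLS,BLM}, and couplings of jumps with different endpoints appear in \cite{GS}.

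Some questions are not settled here. The problem of \cite{BL} is raised there under the standing assumption \eqref{mean}. Our examples have infinite mean, and we make no claim about kernels satisfying \eqref{mean}. The heuristic argument suggests that the exponent $a+\frac12$ is optimal, but we do not prove this. Neither do we prove that extremal profile measures are unique up to translations.

The article is organized as follows. In Section \ref{sec2} we define the model and state Theorems \ref{thm1} and \ref{thm2}. In Section \ref{sec3} we show that the shock is tight. In Section \ref{sec4} we characterize the limit measure, and then the stationary measures of monotone kernels. Section \ref{sec5} contains the two coupling estimates used in Section \ref{sec3}. Some elementary computations are left to Appendix \ref{app}.

\section{Statement of results}\label{sec2}

\subsection{The model}

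Let $p:\Z\to[0,\infty)$ satisfy $p(0)=0$ and $0<\|p\|:=\sum_zp(z)<\infty$. We do not normalize $p$, since this only changes the unit of time. The exclusion process $(\eta_t)_{t\ge0}$ is the Feller process on $\Omega:=\{0,1\}^\Z$ whose generator acts on local functions by
\[
\mathcal Lf(\eta)=\sum_{x,y}p(y-x)\,\eta(x)[1-\eta(y)]\,[f(\eta^{x,y})-f(\eta)].
\]
Here $\eta^{x,y}$ is obtained from $\eta$ by exchanging the values at $x$ and $y$. We denote the semigroup by $S_t$. The kernel $p$ is \textit{monotone} if $p(z)$ and $p(-z)$ are nonincreasing in $z\ge1$.

Let $\eta_*(x):=\mathbf 1_{\{x\ge1\}}$ be the step configuration. A site $x$ is \textit{misplaced} in $\eta$ if $\eta(x)\ne\eta_*(x)$. We write $N(\eta)$ for the number of misplaced sites and $\mathcal B:=\{\eta:N(\eta)<\infty\}$. Thus $\mu$ is a blocking measure if $\mu(\mathcal B)=1$, and it is a profile measure if
\[
\delta_\mu(x):=\mu\big(\eta(x)\ne\eta_*(x)\big)\longrightarrow0\qquad\text{as }|x|\to\infty .
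\]
A \textit{reflected profile measure} is the image of a profile measure under $x\mapsto-x$.

\subsection{Notation}

We write $A\lesssim B$, or $A=O(B)$, if $|A|\le CB$ for a constant $C$ depending only on $p$. We set
\[
\bar p(k):=p(k)+p(-k),\qquad \bar F(k):=\sum_{j\ge k}\bar p(j),\qquad M_\pm(L):=\sum_{z\ge1}\min(z,L)\,p(\pm z).
\]
The distance from a site to the barrier is $\dist x:=x$ for $x\ge1$ and $\dist x:=1-x$ for $x\le0$. Given $a>1$, we define for real $x\ge1$
\[
\lambda(x):=a+\log x,\qquad\Phi(x):=\lambda(x)^{a+1},
\]
and we put $m_s:=\sum_{\ell\ge1}\ell\,\lambda(\ell)^s\,p(-\ell)$. The function $\Phi$ is increasing and concave. The total rate of leftward jumps over the barrier is
\[
m:=m_0=\sum_{y\le0<z}p(y-z).
\]

A \textit{discrepancy} of a pair $(\eta,\zeta)$ is a site $x$ with $\eta(x)\neq\zeta(x)$, and its sign is $\eta(x)-\zeta(x)$. In the \textit{basic coupling} the two copies attempt the same jumps at the same times. It preserves the order $\eta\le\zeta$. Under this coupling, a discrepancy at $x$ moves to $w$ at rate $p(w-x)$ if $w$ is empty in both copies, and at rate $p(x-w)$ if $w$ is occupied in both. Opposite discrepancies at distance $k$ annihilate at rate $\bar p(k)$.

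We use the following facts from \cite[Chapters I and VIII]{L85}.
\begin{itemize}
\item For the exclusion process and for the basic coupling, a measure is stationary if and only if the generator of each local function has mean zero.
\item If the law at time $t$ converges weakly as $t\to\infty$, the limit is stationary.
\item The semigroups of the process restricted to finite intervals converge to $S_t$, uniformly on $\Omega$ for each local function.
\item If $\bar p(1)>0$, the extremal elements among the translation invariant stationary measures are the $\nu_\rho$ \cite[Theorem VIII.3.9(a)]{L85}. No moment assumption is needed.
\end{itemize}
We also note that the restriction of a stationary measure to an absorbing set is stationary. Indeed, its image under the semigroup is dominated by itself and has the same mass.

\subsection{Main results}

\begin{thm}[Nonblocking profile measures]\label{thm1}
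Let $a>1$ and assume that
\begin{equation}\label{kernel}
p(z)=\frac1{z\,\lambda(z)^a}\quad\text{for }z\ge1,\qquad\text{and}\qquad m_{a+1/2}<\infty .
\end{equation}
Then the law of the process started from $\eta_*$ converges weakly, as $t\to\infty$, to a stationary profile measure $\mu$. Moreover:
\begin{enumerate}
\item if $m_{a+1}<\infty$, then $\mu$ is a blocking measure;
\item if $m_{a+1}=\infty$, then there is no stationary blocking measure, and $\mu(\mathcal B)=0$.
\end{enumerate}
\end{thm}

For $p(-z)=z^{-2}\lambda(z)^{-b-1}$ we have $m_s<\infty$ if and only if $b>s$. Hence $\mu$ is a nonblocking profile measure for $a+\frac12<b\le a+1$. For $b>a+1$ it is a blocking measure, so statement III) of the Introduction is also false without \eqref{mean}.

\begin{thm}[Stationary measures for infinite mean]\label{thm2}
Let $p$ be monotone, with $\sum_z|z|p(z)=\infty$.
\begin{enumerate}
\item Every extremal stationary measure is a Bernoulli measure $\nu_\rho$, a profile measure or a reflected profile measure.
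\item If neither $M_-(L)/M_+(L)$ nor $M_+(L)/M_-(L)$ tends to $0$ as $L\to\infty$, then the extremal stationary measures are exactly the $\nu_\rho$, $\rho\in[0,1]$.
\end{enumerate}
\end{thm}

Item (2) applies to $p(\pm z)=c_\pm z^{-\gamma-1}$ for all $c_\pm>0$ and $\gamma\in(0,1]$.

\begin{rem}
The kernels with $p(-z)=z^{-2}\lambda(z)^{-b-1}$ are monotone, and Proposition \ref{noprofile} below excludes reflected profile measures for them. Since $\mu$ is not a mixture of Bernoulli measures, the two theorems show that for $a+\frac12<b\le a+1$ there are \emph{extremal} stationary profile measures, none of which is a blocking measure.
\end{rem}

\section{Tightness of the shock}\label{sec3}

In this section we assume \eqref{kernel}. Every possible jump either has a misplaced endpoint or crosses the barrier to the left. Therefore the total jump rate of $\eta\in\mathcal B$ is at most $m+\|p\|N(\eta)$. Furthermore,
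\begin{equation}\label{Ngrowth}
N(\eta_t)\text{ increases only by steps of size $2$, which occur at rate at most }m.
\end{equation}
Hence $\mathcal B$ is absorbing, and on $\mathcal B$ the process is a nonexplosive Markov chain with countably many states.

The next two results are proved in Section \ref{sec5}. The first one holds in any environment.

\begin{prop}\label{coal}
Let $\eta,\zeta\in\mathcal B$ have exactly two discrepancies, of opposite signs and at distance $D$. There is a coupling of the processes started from $\eta$ and $\zeta$ in which they have two discrepancies up to a time $\tau$ and agree afterwards, with $\E[\tau]\lesssim\Phi(D)$.
\end{prop}

The second one expresses the cancellation between the two ends of a bond of the barrier.

\begin{prop}\label{pair}
Let $y\le0<z$ and $\ell=z-y$. There is a coupling of the processes started from $\eta_*$ and $\eta_*^{y,z}$ such that
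\[
\E\Big[\int_0^\infty\sum_x\frac{|\eta_t(x)-\zeta_t(x)|}{\dist x}\,dt\Big]\lesssim\lambda(\ell)^{a+1/2}+\big|\Phi(\dist y)-\Phi(\dist z)\big| .
\]
\end{prop}

Assuming these results, we prove the first assertion of Theorem \ref{thm1}.

\begin{prop}\label{conv}
The law of the process started from $\eta_*$ converges weakly to a stationary profile measure $\mu$. If $m_{a+1}<\infty$, then $\mu$ is a blocking measure.
\end{prop}

\begin{proof}
The only jumps out of $\eta_*$ cross the barrier to the left. For a local function $f$, Kolmogorov's backward equation gives
\begin{equation}\label{backward}
\frac d{dt}S_tf(\eta_*)=\sum_{y\le0<z}p(y-z)\big[S_tf(\eta_*^{y,z})-S_tf(\eta_*)\big].
\end{equation}
For each $(y,z)$ choose a coupling of the processes started from $\eta_*$ and $\eta_*^{y,z}$, with expectation $\E_{y,z}$, and define
\[
H(x):=\sum_{y\le0<z}p(y-z)\,\E_{y,z}\Big[\int_0^\infty|\eta_t(x)-\zeta_t(x)|\,dt\Big].
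\]
If $f$ takes values in $[0,1]$ and depends only on the finite set $A$, then \eqref{backward} yields
\begin{equation}\label{variation}
\int_0^\infty\Big|\frac d{dt}S_tf(\eta_*)\Big|\,dt\le\sum_{x\in A}H(x).
\end{equation}

We first use the couplings of Proposition \ref{pair}. There are $\ell$ pairs with $z-y=\ell$, and for them each of $\dist y$ and $\dist z$ runs over $\{1,\dots,\ell\}$. Since
\[
\sum_{j=1}^\ell[\Phi(\ell)-\Phi(j)]\le(a+1)\lambda(\ell)^a\sum_{j=1}^\ell\log\frac\ell j\le(a+1)\,\ell\,\lambda(\ell)^a,
\]
we get $\sum_xH(x)/\dist x\lesssim m_{a+1/2}<\infty$. By \eqref{variation}, $S_tf(\eta_*)$ converges for every local $f$. Thus the law of $\eta_t$ has a weak limit $\mu$, which is stationary. Taking $f(\eta)=\eta(x)$ in \eqref{variation} gives $\delta_\mu(x)\le H(x)$, so that
\begin{equation}\label{weighted}
\sum_x\frac{\delta_\mu(x)}{\dist x}<\infty .
\end{equation}
Since $\eta_*(\cdot)\le\eta_*(\cdot+1)$, the basic coupling shows that $\mu(\eta(x)=1)$ is nondecreasing in $x$. Hence $\delta_\mu$ is monotone on each half-line, and \eqref{weighted} forces it to vanish at $\pm\infty$.

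If $m_{a+1}<\infty$, we use instead the couplings of Proposition \ref{coal}. They give $\sum_x\delta_\mu(x)\le\sum_xH(x)\lesssim m_{a+1}$, and therefore $\mu(\mathcal B)=1$.
\end{proof}

\section{Characterization of the stationary measures}\label{sec4}

\subsection{Absence of blocking measures}

The next result completes the proof of Theorem \ref{thm1}. Indeed, if $\mu(\mathcal B)>0$, then $\mu(\,\cdot\mid\mathcal B)$ is a stationary blocking measure.

\begin{prop}
Assume \eqref{kernel} and $m_{a+1}=\infty$. Then there is no stationary blocking measure.
\end{prop}

\begin{proof}
For $\eta\in\mathcal B$, let $\alpha$ be the leftmost particle, let $\beta$ be the rightmost hole, and put $W:=\beta-\alpha+2\ge1$. We apply the generator to $f_K:=\Phi_K(W)$, where $\Phi_K:=\min(\Phi,K)$.

A rightward jump has length $k\le W-2$, and it changes $W$ only if it starts at $\alpha$ or ends at $\beta$. There are at most two such jumps of each length, and after one of them the new value of $W$ is at least $W-k-1$. Since $p(k)\lesssim p(k+1)$, estimate \eqref{A1} shows that the rightward jumps contribute to $\mathcal Lf_K$ at least
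\[
-2\sum_{k=1}^{W-2}p(k)\big[\Phi(W)-\Phi(W-k-1)\big]\ge-C,
\]
where $C$ depends neither on $\eta$ nor on $K$.

A leftward jump never decreases $W$. It changes $W$ only if it ends to the left of $\alpha$ or starts to the right of $\beta$, which happens at rate at most $2m$. For $\ell\ge W$ there are $\ell-W+1$ jumps of length $\ell$ with both properties, and each of them changes $W$ into $\ell+2$. Therefore
\[
\mathcal Lf_K\ge U_K-C,\qquad U_K:=\sum_{\ell\ge W}(\ell-W+1)\,p(-\ell)\big[\Phi_K(\ell+2)-\Phi_K(W)\big].
\]

The function $f_K$ is bounded and changes at a bounded rate. So a stationary blocking measure $\pi$ would satisfy $\int\mathcal Lf_K\,d\pi=0$, whence $\int U_K\,d\pi\le C$ for all $K$. But $m_{a+1}=\infty$ implies that $U_K(\eta)\uparrow\infty$ as $K\to\infty$, for every $\eta\in\mathcal B$. This contradicts the monotone convergence theorem.
\end{proof}

\subsection{The alternating coupling}\label{alt}

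In this subsection and in the next one, $p$ is monotone with infinite mean. In particular $\bar p(k)>0$ for all $k\ge1$. Let $\mathcal A$ be the compact set of pairs $(\eta,\zeta)$ in which consecutive discrepancies have opposite signs. We define a generator $\mathcal G$ on $\mathcal A$ through three types of transitions. In the series below, a term that refers to a nonexistent discrepancy is zero.

\smallskip
\textbf{I.} A jump between two sites that are not discrepancies is performed in both copies simultaneously, at its usual rate.

\smallskip
\textbf{II.} Fix a site $w$ that is not a discrepancy, and one side of $w$. Let $u_1,u_2,\dots$ be the discrepancies on that side, in order of increasing distance from $w$. A jump between $w$ and $u_j$ is possible in exactly one copy, and that copy alternates with $j$. Its rate is $r_j=p(w-u_j)$ if $w$ is empty, and $r_j=p(u_j-w)$ if $w$ is occupied. By monotonicity $r_j\downarrow0$, so
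\[
s_j:=r_{j+1}-r_{j+2}+r_{j+3}-\cdots\in[0,r_{j+1}],\qquad s_{j-1}+s_j=r_j .
\]
At rate $s_0$ we perform the jump associated with $u_1$ alone. This moves that discrepancy to $w$. For $j\ge1$, at rate $s_j$ we perform together the jumps associated with $u_j$ and $u_{j+1}$. This removes these two discrepancies and creates none.

\smallskip
\textbf{III.} Label the discrepancies in increasing order as $(v_i)$, and fix a direction, right or left. For $i<j$ with $j-i$ odd, the jump between $v_i$ and $v_j$ in that direction is possible in exactly one copy. Call its rate $r_{i,j}$. The jump between $v_{i-1}$ and $v_{j+1}$ in the same direction takes place in the other copy, and $r_{i-1,j+1}\le r_{i,j}$. Hence
\[
s_{i,j}:=\sum_{k\ge0}(-1)^kr_{i-k,j+k}\in[0,r_{i,j}],\qquad s_{i,j}+s_{i-1,j+1}=r_{i,j}.
\]
At rate $s_{i,j}$ we perform the jump between $v_i$ and $v_j$, together with the jump between $v_{i+1}$ and $v_{j-1}$ if $j-i\ge3$. This removes the discrepancies $v_i,v_{i+1},v_{j-1},v_j$.

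\smallskip
The identities for $s_j$ and $s_{i,j}$ show that each jump of each copy has its correct total rate. A transition either leaves the discrepancies unchanged, or moves one of them without crossing another, or removes pairs of consecutive ones. Therefore $\mathcal A$ is preserved.

For a finite interval $\Lambda$, let $\mathcal G_\Lambda$ be defined by the same rules, using only the sites and the discrepancies in $\Lambda$. It also preserves $\mathcal A$, and it couples two exclusion processes restricted to $\Lambda$. Let $\theta$ be the shift $\theta\eta(x):=\eta(x+1)$.

\begin{lem}\label{statcoup}
Let $\mu$ be stationary. There is a probability measure $\pi$ on $\mathcal A$, with marginals $\mu$ and $\theta\mu$, such that $\int\mathcal Gf\,d\pi=0$ for every local function $f$.
\end{lem}

\begin{proof}
The pair $(\eta,\theta\eta)$ always belongs to $\mathcal A$. Start the chain generated by $\mathcal G_\Lambda$ from this pair, with $\eta$ distributed according to $\mu$. Let $\pi_{\Lambda,T}$ be the average of its laws over $[0,T]$. Then $|\int\mathcal G_\Lambda f\,d\pi_{\Lambda,T}|\le2\|f\|_\infty/T$.

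Let $\pi_T$ be a limit point as $\Lambda\uparrow\Z$. Its marginals are $\mu$ and $\theta\mu$, because the restricted semigroups converge to $S_t$. By Lemma \ref{genconv}, $\mathcal Gf$ is continuous and $|\int\mathcal Gf\,d\pi_T|\le2\|f\|_\infty/T$. Any limit point of $\pi_T$ as $T\to\infty$ has the required properties.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}

\begin{prop}\label{onedisc}
Under the measure $\pi$ of Lemma \ref{statcoup}, there is almost surely at most one discrepancy.
\end{prop}

\begin{proof}
Let $K_L$ be the number of discrepancies in $[-L,L]$. Let $q(x,y)$ be the probability that $x$ and $y$ are discrepancies of opposite signs. A jump between two such sites removes both of them. Hence $K_L$ decreases at a mean rate of at least
\[
2Q_L,\qquad\text{where }Q_L:=\sum_{-L\le x<y\le L}\bar p(y-x)\,q(x,y).
\]
On the other hand, $K_L$ increases only when a discrepancy moves into $[-L,L]$. Since it cannot cross another one, it must be the closest outer discrepancy on its side. Let $d_L^+$ and $d_L^-$ be the distances from these two discrepancies to $[-L,L]$, and put $\bar F(\infty)=0$. From $\int\mathcal GK_L\,d\pi=0$ we get
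\begin{equation}\label{balance}
2Q_L\le\int\big[\bar F(d_L^+)+\bar F(d_L^-)\big]\,d\pi .
\end{equation}

In particular $Q_\infty:=\sup_LQ_L$ is finite. Fix $k\ge1$. An interval containing two discrepancies contains two of opposite signs, and $\bar p>0$. So the probability that $[x,x+k)$ contains two or more discrepancies vanishes as $|x|\to\infty$. Writing $e(x)$ for the probability of a discrepancy at $x$, we deduce that $\limsup_{|x|\to\infty}\sum_{y\in[x,x+k)}e(y)\le1$. As $k$ is arbitrary,
\[
\lim_{n\to\infty}\frac1n\sum_{|x|\le n}e(x)=0 .
\]

The right-hand side of \eqref{balance} is at most
\[
2\bar F(k)+\bar F(1)\sum_{j=1}^k\big[e(L+j)+e(-L-j)\big].
\]
Averaging over $L\le n$ and letting $n\to\infty$ gives $Q_\infty\le\bar F(k)$ for every $k$. Thus $Q_\infty=0$, and almost surely there are no two discrepancies of opposite signs. Since $\pi(\mathcal A)=1$, the proof is complete.
\end{proof}

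\begin{proof}[Proof of Theorem \ref{thm2}\,(1)]
Let $\mu$ be an extremal stationary measure. On pairs with at most one discrepancy, $\mathcal G$ is the generator of the basic coupling. By Proposition \ref{onedisc}, $\pi$ is therefore stationary for the basic coupling.

Consider the three events that there is no discrepancy, exactly one positive discrepancy, or exactly one negative discrepancy. Each of them is absorbing, and one has positive probability. Conditioning $\pi$ on it gives a stationary measure. Its marginals are stationary and are dominated by multiples of $\mu$ and $\theta\mu$. By extremality, they are equal to $\mu$ and $\theta\mu$.

In the first case $\mu=\theta\mu$, so $\mu$ is one of the $\nu_\rho$. In the other two cases, the increments of $\rho(x):=\mu(\eta(x)=1)$ have a constant sign and add up to $1$ or $-1$. Since $0\le\rho\le1$, the measure $\mu$ is a profile measure or a reflected one.
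\end{proof}

Item (2) follows from item (1), the next result and its mirror image. Indeed, these show that every extremal stationary measure is Bernoulli. Then every stationary measure is a mixture of Bernoulli measures, and so each $\nu_\rho$ is extremal. The next result does not need monotonicity.

\begin{prop}\label{noprofile}
If $\sum_z|z|p(z)=\infty$ and $M_-(L)/M_+(L)$ does not tend to $0$, then there is no stationary profile measure.
\end{prop}

\begin{proof}
Suppose that $\mu$ is one. For an integer $L\ge4$, consider the test function
\[
G(x):=(2\eta_*(x)-1)\,\big(1-\dist x/L\big)_+,
\]
which has a jump at the barrier. Stationarity, applied to $\sum_xG(x)\eta(x)$, gives
\[
\sum_zp(z)\,T_z(\mu)=0,\qquad T_z(\mu):=\sum_x[G(x+z)-G(x)]\,\mu\big(\eta(x)=1,\ \eta(x+z)=0\big).
\]
Let $T_z^*$ be the same quantity for the point mass at $\eta_*$. Then $T_z^*=0$ for $z>0$, while
\[
T^*_{-\ell}=-2\sum_{j=1}^\ell(1-j/L)_+\le-\tfrac13\min(\ell,L),\qquad\ell\ge1 .
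\]
We have $|G|\le1$ and $\sum_x|G(x+z)-G(x)|\le4\min(|z|,L)$. Given $\varepsilon>0$, we also have $\delta_\mu\le\varepsilon$ outside a finite set. Hence
\[
|T_z(\mu)-T_z^*|\le\sum_x|G(x+z)-G(x)|\,[\delta_\mu(x)+\delta_\mu(x+z)]\le8\varepsilon\min(|z|,L)+C_\varepsilon,
\]
where $C_\varepsilon$ does not depend on $z$ or $L$. It follows that
\[
\tfrac13M_-(L)\le8\varepsilon\,[M_+(L)+M_-(L)]+C_\varepsilon\|p\| .
\]
Since $M_++M_-\to\infty$ and $\varepsilon$ is arbitrary, we get $M_-/M_+\to0$, a contradiction.
\end{proof}

\section{Useful coupling estimates}\label{sec5}

We return to the assumption \eqref{kernel}. All the couplings in this section are nonexplosive chains on $\mathcal B\times\mathcal B$. We apply Dynkin's formula to unbounded nonnegative functions. This is justified by stopping at the exit from finite sets and using Fatou's lemma.

\subsection{Proof of Proposition \ref{coal}}

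We use the basic coupling for the leftward jumps and the rules of Subsection \ref{alt} for the rightward jumps. Let $X<Y$ be the two discrepancies and $D=Y-X$. The transitions that affect them are the following.
\begin{itemize}
\item[(a)] They annihilate at rate $p(D)$, through the jump from $X$ to $Y$.
\item[(b)] Let $X<w<Y$. If $w$ is empty, then $X$ moves to $w$ at rate $p(w-X)$. If $w$ is occupied, then $Y$ moves to $w$ at rate $p(Y-w)$.
\item[(c)] Let $k\ge1$. If $Y+k$ is empty, they annihilate at rate $p(k+D)$, and $Y$ moves to $Y+k$ at rate $p(k)-p(k+D)$. The same holds for $X$ and $X-k$ if $X-k$ is occupied.
\item[(d)] Leftward jumps may annihilate them. They also move each of them by $\ell$ in each direction at rate at most $p(-\ell)$.
\end{itemize}
Let $V:=\Phi(D)+K$ before the annihilation and $V:=0$ afterwards, with $K$ a large constant. We bound the contribution of each item to the drift of $V$, using the concavity of $\Phi$ and the identity $D^2p(D)\Phi'(D)=a+1$.

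Item (a) contributes at most $-Kp(D)$. The moves in (b) decrease $V$. If $D\ge2$, at least $D/4$ sites of $(X,Y)$ are at distance at least $D/4$ from both $X$ and $Y$. Whether it is empty or occupied, each of them reduces $D$ by at least $D/4$ at rate at least $p(D)$. So (b) contributes at most $-(a+1)/16$.

A site at distance $k$ in (c) contributes at most
\[
k\,[p(k)-p(k+D)]\,\Phi'(D)-p(k+D)\,[\Phi(D)+K].
\]
For $k\ge\sqrt D$, estimate \eqref{A3} bounds this by $p(k+D)[C\lambda(D)^a-\lambda(D)^{a+1}-K]$. This is nonpositive for all $D$ if $K$ is large. For $k<\sqrt D$ it is at most $\Phi'(D)$, because $kp(k)\le1$. Finally, (d) contributes at most $4m\Phi'(D)$.

Altogether, the drift of $V$ before the annihilation is at most
\[
-Kp(D)-\frac{a+1}{16}\,\mathbf 1_{\{D\ge2\}}+(2\sqrt D+4m)\,\Phi'(D).
\]
The last term vanishes as $D\to\infty$, so this expression is at most $-(a+1)/32$ for $D\ge D_0$. Enlarging $K$, the same bound holds for $D<D_0$. Dynkin's formula then gives $\E[\tau]\lesssim\Phi(D)+K\lesssim\Phi(D)$. \qed

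\subsection{Proof of Proposition \ref{pair}}

Set $n:=\lambda(\ell)$ and $r:=(r_0n)^{12(a+1)}$, where $r_0$ is a large constant depending only on $p$. Let $\eta_0=\eta_*$ and $\zeta_0=\eta_*^{y,z}$, and run the basic coupling. Denote by $X_t$ and $Y_t$ the discrepancies that start at $y$ and $z$. If they annihilate, we freeze their positions.

Let $\sigma$ be the first time at which one of the following occurs: they annihilate, $\min(\dist{X_t},\dist{Y_t})<r$, or $N(\eta_t)>r^{1/4}$. After time $\sigma$ we use the coupling of Proposition \ref{coal}. Write
\[
\psi(w):=\Phi(\dist w),\qquad\kappa:=(a+1)\pi^2/6 .
\]

\smallskip
\textbf{I. Motion of one discrepancy.} Let $b$ and $q$ be the drift and the rate of predictable quadratic variation of $\psi(X_t)$. We claim that for $t<\sigma$, with $x=\dist{X_t}$,
\begin{equation}\label{bq}
b=-\kappa+O\big(1/\lambda(x)\big),\qquad q\lesssim\lambda(x)^a,
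\end{equation}
with constants independent of $r_0$.

Suppose first that the environment is $\eta_*$ and that only rightward jumps are present. On either side of the barrier, $x$ then moves to $x-k$ at rate $p(k)$ for $1\le k<x$, and it makes no other move. For these rates, \eqref{bq} is \eqref{A1}.

The true rates differ in two ways. Leftward jumps add moves of length $k$ at total rate at most $2p(-k)$. Moreover, for each misplaced site $w$, and for $w=Y_t$, the rate of the move to $w$ due to rightward jumps changes by at most $p(|w-X_t|)$. By \eqref{A2} and the bound $kp(k)\le1$, these corrections change $b$ and $q$ by at most
\[
C\,\big(m+N(\eta_t)+1\big)\,x^{-1/2}\lesssim x^{-1/4}\lesssim1/\lambda(x).
\]
Here we used $N(\eta_t)\le r^{1/4}\le x^{1/4}$. This proves \eqref{bq}. The same estimates hold for $Y_t$.

\smallskip
\textbf{II. Time integrals.} Fix $r_0$ so large that, for $t<\sigma$, we have $b\le-\kappa/2$ and $q\le\kappa\psi(X_t)/2$. Then $\psi(X_t)^2$ has drift $2\psi b+q\le-\kappa\psi/2$. By concavity, $\psi(X_t)^{a/(a+1)}$ has drift at most $-c/\lambda(\dist{X_t})$ for some $c>0$. Since $\psi(X_0)\le n^{a+1}$, Dynkin's formula applied to these three powers of $\psi$ gives
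\begin{equation}\label{times}
\E[\sigma]\lesssim n^{a+1},\qquad
\E\Big[\psi(X_\sigma)^2+\int_0^\sigma\psi(X_t)\,dt\Big]\lesssim n^{2a+2},\qquad
\E\Big[\int_0^\sigma\frac{dt}{\lambda(\dist{X_t})}\Big]\lesssim n^a .
\end{equation}
From the first two bounds and H\"older's inequality,
\begin{equation}\label{qv}
\E\Big[\int_0^\sigma\lambda(\dist{X_t})^a\,dt\Big]\lesssim\big(n^{2a+2}\big)^{\frac a{a+1}}\big(n^{a+1}\big)^{\frac1{a+1}}=n^{2a+1}.
\end{equation}
Again, the same holds for $Y_t$.

\smallskip
\textbf{III. Cancellation.} Let $\Delta_t:=\psi(X_t)-\psi(Y_t)$. The constants $\kappa$ cancel in its drift. By \eqref{bq} and \eqref{times}, the integral of this drift up to time $\sigma$ has $L^1$ norm $O(n^a)$. The two discrepancies never move simultaneously, so by \eqref{bq} and \eqref{qv} the martingale part of $\Delta_\sigma$ has second moment $O(n^{2a+1})$. Hence
\begin{equation}\label{cancel}
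\E|\Delta_\sigma|\le|\Delta_0|+Cn^{a+1/2}.
\end{equation}

\smallskip
\textbf{IV. Conclusion.} Before time $\sigma$, the integrand in Proposition \ref{pair} is at most $2/r$. This part therefore contributes at most $2\E[\sigma]/r\lesssim1$.

After time $\sigma$, the integrand is at most $2$ and vanishes once the copies agree. If they do not agree at time $\sigma$, Proposition \ref{coal} bounds the conditional mean of the remaining time by a constant times
\[
\Phi(|X_\sigma-Y_\sigma|)\lesssim Z:=\max\big(\psi(X_\sigma),\psi(Y_\sigma)\big).
\]
On the event $\{\min(\dist{X_\sigma},\dist{Y_\sigma})<r\}$ we have $Z\le\Phi(r)+|\Delta_\sigma|$, and $\Phi(r)\lesssim(1+\log n)^{a+1}\lesssim n^{a+1/2}$.

The only other possibility is the event $E:=\{N(\eta_\sigma)>r^{1/4}\}$. By \eqref{Ngrowth} and \eqref{times}, its probability is at most $2m\,\E[\sigma]\,r^{-1/4}\lesssim n^{-2(a+1)}$. The Cauchy--Schwarz inequality and \eqref{times} then give $\E[Z\mathbf 1_E]\lesssim1$.

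Combining these bounds with \eqref{cancel}, the expectation in Proposition \ref{pair} is at most a constant times $n^{a+1/2}+|\Delta_0|$. \qed

\appendix

\section{Auxiliary results}\label{app}

\begin{lem}
Assume \eqref{kernel}, and let $x,x',k,D$ be positive integers. With $\kappa=(a+1)\pi^2/6$,
\begin{equation}\label{A1}
\sum_{k=1}^{x-1}p(k)[\Phi(x)-\Phi(x-k)]=\kappa+O\Big(\frac1{\lambda(x)}\Big),\qquad
\sum_{k=1}^{x-1}p(k)[\Phi(x)-\Phi(x-k)]^2\lesssim\lambda(x)^a .
\end{equation}
Moreover,
\begin{align}
|\Phi(x')-\Phi(x)|+|\Phi(x')-\Phi(x)|^2&\lesssim k\,x^{-1/2}&&\text{if }|x'-x|\le k,\label{A2}\\
k\,[p(k)-p(k+D)]&\lesssim D\,p(k+D)&&\text{if }k\ge\sqrt D.\label{A3}
\end{align}
\end{lem}

\begin{proof}
We begin with \eqref{A1}, for which we may assume $x\ge4$. Write $\lambda=\lambda(x)$. If $k<\sqrt x$, then $\Phi(x)-\Phi(x-k)\le k\Phi'(x/2)\lesssim k\lambda^a/x$. These terms contribute $O(\lambda^{2a}x^{-1/2})$ to both sums.

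If $k\ge\sqrt x$, put $s=k/x$ and $h(s)=-\log(1-s)$. Then $\lambda(k)=\lambda-\log(1/s)\ge\lambda/2$ and $\lambda(x-k)=\lambda-h(s)$. By the mean value theorem,
\[
p(k)=\frac{1+O(\lambda^{-1}\log(1/s))}{xs\,\lambda^a},\qquad
\Phi(x)-\Phi(x-k)=(a+1)\lambda^ah(s)(1-\vartheta),
\]
where $0\le\vartheta\le\min(1,ah(s)/\lambda)$. The function $h(s)/s$ is increasing on $(0,1)$ with integral $\pi^2/6$. Hence
\[
\frac1x\sum_{\sqrt x\le k<x}\frac{h(s)}s=\frac{\pi^2}6+O(x^{-1/2}).
\]
The corresponding Riemann sums of $h(s)\log(1/s)/s$ and $h(s)^2/s$ are bounded. Both claims in \eqref{A1} follow.

Next we prove \eqref{A2}. If $k\le x/2$, then $|\Phi(x')-\Phi(x)|\lesssim\lambda^ak/x$, so the left-hand side is $O(\lambda^{2a}k/x)$. If $k>x/2$, it is $O(\Phi(3k)^2)=O(\sqrt k)$. Both bounds are $O(kx^{-1/2})$.

For \eqref{A3}, we write
\[
k\,[p(k)-p(k+D)]=\lambda(k)^{-a}-\lambda(k+D)^{-a}+D\,p(k+D).
\]
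Since $\lambda(k)\ge a$, the difference of the first two terms is at most $\lambda(k)^{-a}\min(1,D/k)$. It remains to observe that $\min(1,D/k)\le2D/(k+D)$, and that $\lambda(k+D)\le\lambda(2k^2)\le2\lambda(k)$.
\end{proof}

\begin{lem}\label{genconv}
Let $p$ be monotone and let $f$ be a local function on $\mathcal A$. Then $\mathcal G_\Lambda f\to\mathcal Gf$ uniformly as $\Lambda\uparrow\Z$. In particular, $\mathcal Gf$ is continuous.
\end{lem}

\begin{proof}
Call the \textit{span} of a transition the distance between the two extreme sites it involves. A transition of span $D$ has rate at most $\bar p(D)$. Every site it involves is either one of these extreme sites or a discrepancy consecutive to one of them. So the number of transitions of span $D$ involving a given site is bounded by an absolute constant. Therefore the transitions of span larger than $R$ contribute at most $C_f\bar F(R)$ to $|\mathcal G_\Lambda f|$ and to $|\mathcal Gf|$, uniformly in $\Lambda$ and in the pair of configurations.

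The remaining transitions that affect $f$ take place in a fixed finite set $A$. If $\Lambda\supset A$, they are the same for $\mathcal G_\Lambda$ and $\mathcal G$. Their rates differ only by the truncation of an alternating series with nonincreasing terms. The error is at most the first omitted term, which is at most $\bar p(\operatorname{dist}(A,\Lambda^c))$. Letting first $\Lambda\uparrow\Z$ and then $R\to\infty$ proves the uniform convergence. Each $\mathcal G_\Lambda f$ is local, so the limit is continuous.
\end{proof}

\end{document}
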